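\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\hm}{\mathsf m}
\newcommand{\convd}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Stable Fields and Exact Extremal Growth]{Stable Random Fields, Boundary Actions and the Exact Growth of Extremal Cocycles}
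\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum over a finite set $F\subset G$ of the stable random field generated by a non-singular action on $(\La,\mu)$ is governed by $\A(F)=\int\max_{g\in F}\frac{dg\mu}{d\mu}\,d\mu$. We estimate $\A(F)$, for every finite set and every quasi-invariant measure, when $G$ is (1) a convergence group, (2) a group with a contracting element acting on a horofunction boundary, or (3) a Zariski dense discrete subgroup of a semisimple Lie group of rank $r$ acting on the Furstenberg boundary. In the first two cases $\A(F)\asymp|F|$, so maxima grow at the i.i.d.\ rate whether or not the Bowen-Margulis measure is finite. In the third, $\A(F)\ge c|F|/(\log 2|F|)^{r-1}$, and this is optimal for every lattice. We also show that the normalized extremal cocycle of Athreya, Mj and Roy converges, and identify its limit, for CAT($-1$) groups with finite Bowen-Margulis measure and non-arithmetic length spectrum, for mapping class groups with any base-point, and for higher rank lattices. This gives Fr\'echet limit laws along the full sequence of balls, for arbitrary kernels.
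\end{abstract}

\maketitle

\section{Introduction}

Consider a countable group $G$ acting on a compact metrizable space $\La$ in any of the following ways.

\begin{setup}\label{setup}\leavevmode
\begin{enumerate}
\item $G$ is a convergence group on $\La$ without finite orbits. The main example is a non-elementary group acting properly by isometries on a proper geodesic Gromov-hyperbolic space $X$, with $\La$ the Gromov boundary.
\item $G$ is not virtually cyclic and acts properly by isometries, with a (strongly) contracting element, on a proper geodesic space $X$; and $\La$ is the horofunction boundary. This includes non-elementary actions on CAT($-1$) spaces, rank one actions on CAT(0) spaces, and the action of the mapping class group on Teichm\"uller space.
\item $G$ is a Zariski dense discrete subgroup of a connected semisimple Lie group $\GG$ of real rank $r$, with trivial center and no compact factors. Here $X$ is the symmetric space and $\La$ is the Furstenberg boundary.
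\end{enumerate}
In Cases (1) and (2) we put $r=1$. In all cases $\mu$ is a quasi-invariant Borel probability measure on $\La$.
\end{setup}

Write $P_g=dg\mu/d\mu$. Fix $0<\alpha<2$, a $\pm1$-valued cocycle $\{c_g\}$ and a \emph{kernel} $f\in L^\alpha(\mu)$, always normalized by $\|f\|_\alpha=1$. These data define a stationary symmetric $\alpha$-stable ($S\alpha S$) random field in Rosi\'nski's form \cite{Ros}:
\[
Y_g=\int_\La f_g\,d\mathsf M,\qquad f_g(\xi)=c_g(\xi)\,P_g(\xi)^{1/\alpha}f(g^{-1}\xi),
\]
where $\mathsf M$ is an $S\alpha S$ random measure with control measure $\mu$. For a non-empty finite set $F\subset G$ let
\[
M_F=\max_{g\in F}|Y_g|,\qquad \A_f(F)=\int_\La\max_{g\in F}|f_g|^\alpha\,d\mu .
\]
We drop the subscript when $f\equiv1$. Always $\A_f(F)\le|F|$, and equality holds for i.i.d.\ fields. Given a base-point $o\in X$, put $|g|=d(o,go)$ and $B_t=\{g:|g|\le t\}$.

For $G=\mathbb Z^d$, maxima generated by conservative actions grow more slowly than i.i.d.\ maxima \cite{Sam,RS}. Sarkar and Roy \cite{SR} found that this fails for the boundary action of a free group. Athreya, Mj and Roy \cite{AMR} then took $\mu$ to be a Patterson-Sullivan measure of dimension $v$ and introduced the \emph{extremal cocycle growth} (ECG), the asymptotic behavior of
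\[
C_n=e^{-vn}\A(B_n).
\]
Their main result \cite[Theorem 6.1]{AMR} is that ECG is non-vanishing, meaning $\liminf C_n>0$, for convex cocompact actions on hyperbolic spaces, for CAT($-1$) groups with non-arithmetic length spectrum and finite Bowen-Margulis measure, for mapping class groups and almost every $o$, and for lattices. For $f\equiv 1$ this gives Fr\'echet limits of $e^{-vn/\alpha}M_{B_n}$ along subsequences. They also show that ECG vanishes, meaning $C_n\to0$, for CAT($-1$) groups with infinite Bowen-Margulis measure and for infinite normal subgroups of infinite index in hyperbolic groups \cite[Theorems 6.3, 6.7]{AMR}. Non-constant kernels and an axiomatic sufficient condition are left open in their concluding remarks. The later paper \cite{MRS} proves ergodicity of such fields in the hyperbolic case. We address the following.

\begin{qn}
What is the true order of $\A_f(F)$, and when does $C_n$ converge?
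\end{qn}

Our answers are stated in full in Section \ref{sec:main}.
\begin{enumerate}
\item[(a)] For \emph{every} $(G,\La,\mu)$ in Setup \ref{setup} there is $c>0$ such that, for \emph{every} $F$,
\[
\frac{c\,|F|}{(\log 2|F|)^{r-1}}\le\A(F)\le|F|.
\]
The lower bound is optimal for all lattices. Moreover $M_{F}/\A(F)^{1/\alpha}$ converges to a Fr\'echet law as $|F|\to\infty$. For diffuse $\mu$ (Definition \ref{def:diffuse}) the bounds and the limit law hold for all kernels (Theorem \ref{main}).
\item[(b)] In the CAT($-1$) and Teichm\"uller cases of \cite[Theorem 6.1]{AMR}, for every base-point and every kernel, $\A_f(B_n)/|B_n|$ converges to an explicit positive constant. In particular $C_n$ converges (Theorem \ref{limit1}). Finiteness of the Bowen-Margulis measure cannot be dropped here (Example \ref{eg}).
\item[(c)] For higher rank lattices $C_n\to1$. More generally $e^{-vn}\A_f(B_n)\to\|f\|_\infty^\alpha$, while $\A_f(B_n)/|B_n|\to0$ (Theorem \ref{limit2}).
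\end{enumerate}

Thus in Cases (1) and (2) the dichotomy of \cite{AMR} records whether $e^{vn}$ is the correct order of the number of observations. Measured against that number, the maxima always grow at the i.i.d.\ rate. For higher rank lattices they never do, although $C_n$ has the largest possible limit.

\subsection{Methods and related work}
Cases (1) and (2) follow from a single axiom, the existence of a suitable \emph{gauge} (Definition \ref{def:gauge}). This is a one-scale form of the Dynkin property of convergence actions \cite{Ger}. The resulting packing lemmas are boundary counterparts of the ``magic lemma'' of Benjamini and Schramm \cite[Lemma 2.3]{BS} and of its hyperbolic versions by Hutchcroft \cite{Hut} and Choi-Seo \cite{CS}. For visual measures in rank one, and for Patterson-Sullivan measures of word metrics on hyperbolic groups, the linear bound is closely related to the estimates of Ionescu \cite{Ion} and Nica \cite{Nic}.

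In Case (3) we use a halving argument in the spirit of the heavy-light decomposition of trees \cite{SlT}. The extremal sets are the usual polyhedral balls (compare \cite{Slu}). The proof of (c) applies the Howe-Moore theorem to a subgroup preserving two opposite Busemann functions, as Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} do for Poisson-Voronoi tessellations.

\subsection{Densities and notation}
For $x\in X$ let $\beta_x(y,y')=d(y,x)-d(y',x)$ and $b_x=\beta_x(\cdot,o)$. The horofunction compactification $\overline X$ is the closure of $\{b_x\}$ under locally uniform convergence, so $\beta_z$ and $b_z$ are defined for $z\in\overline X$. The Gromov product is $(x|x')_o=\frac12(d(o,x)+d(o,x')-d(x,x'))$. We call $\mu$ \emph{conformal of dimension $v$} if $P_g(\xi)=e^{v\beta_\xi(o,go)}$ for all $g$.

\begin{defn}\label{def:diffuse}
The measure $\mu$ is {\bf diffuse} if it has no atoms, in Case (1); if it is conformal of some dimension $v$ with $\sum_g e^{-v|g|}=\infty$, in Case (2); and if it vanishes on proper algebraic subsets, in Case (3).
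\end{defn}

For a probability measure $\nu$ on $\La$, let $\bigvee_{F}g\nu$ be the least measure dominating all $g\nu$, $g\in F$, and let $\|\cdot\|$ denote total mass. If $\nu=|f|^\alpha\mu$, then $w_g:=|f_g|^\alpha$ is the density of $g\nu$, so
\[
\A_f(F)=\Big\|\bigvee_{F}g\nu\Big\|.
\]
This is monotone, subadditive and left-invariant in $F$. For $e\in\Sigma\subset G$ put
\begin{equation}\label{eq:theta}
\theta(\Sigma)=\int_\La\frac{\mathbf 1\{w_h\le w_e\text{ for all }h\in\Sigma\}}{\#\{h\in\Sigma:w_h=w_e\}}\;w_e\,d\mu .
\end{equation}
The integrand decreases as $\Sigma$ grows, and $\theta(\Sigma\cap L)\downarrow\theta(\Sigma)$ as $L\uparrow G$. Sharing the maximum equally among the indices attaining it, and using $w_{gh}(\xi)=P_g(\xi)w_h(g^{-1}\xi)$, we get
\begin{equation}\label{eq:share}
\A_f(F)=\sum_{g\in F}\theta(g^{-1}F).
\end{equation}

\subsection{A brief example}
The fiber subgroup $F_2$ of the figure eight knot group acts on $S^2$ with Lebesgue measure and has vanishing ECG \cite{AMR}. By (a), its maxima over $B_n$ nevertheless have order $|B_n|^{1/\alpha}$. In contrast, $SL(3,\mathbb Z)$ acting on the flag manifold has $C_n\to1$, but for $f\equiv1$ its maxima over $B_n$ have order at most $(|B_n|/\sqrt n)^{1/\alpha}$. The smallest possible order over a set of $N$ elements is $(N/\log N)^{1/\alpha}$.

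\subsection{Outline of the paper}
Section \ref{sec:sas} reduces the study of $M_F$ to that of $\A_f(F)$. Sections \ref{sec:gauge} and \ref{sec:furst} contain the packing arguments in rank one and in higher rank; they use no dynamics. Section \ref{sec:mix} collects the equidistribution results needed for optimality and for exact limits. The main theorems are proved in Section \ref{sec:main}.

\section{Maxima of stable random fields}\label{sec:sas}

Let $\mathfrak C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$ and let $Z$ have the Fr\'echet law $\PP(Z\le x)=\exp(-\mathfrak C_\alpha x^{-\alpha})$, $x>0$. For an i.i.d.\ field with the same marginals as $\{Y_g\}$, one has $M_F/|F|^{1/\alpha}\convd Z$. The following is a quantitative form of the argument of \cite[Section 4]{Sam}.

\begin{prop}\label{frechet}
For every $F$, the variables $M_F$ and $Z$ can be coupled so that
\[
\PP\big(|M_F-\A_f(F)^{1/\alpha}Z|>x\big)\le C|F|x^{-2\alpha}\qquad(x>0),
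\]
where $C$ depends only on $\alpha$. In particular, if $|F_n|/\A_f(F_n)^2\to0$, then $M_{F_n}/\A_f(F_n)^{1/\alpha}\convd Z$.
\end{prop}

\begin{proof}
By the LePage representation (\cite[Section 3.10]{ST}, \cite[(4.12)]{Sam}) we may assume that, for $g\in F$,
\[
Y_g=\mathfrak C_\alpha^{1/\alpha}\sum_{j\ge1}\varepsilon_jx_j(g),\qquad
x_j(g)=\Big(\frac{\A_f(F)}{\Gamma_j}\Big)^{1/\alpha}\frac{f_g(\xi_j)}{\max_{h\in F}|f_h(\xi_j)|}.
\]
Here the $\varepsilon_j$ are i.i.d.\ fair signs, the $\Gamma_j$ are the arrival times of a unit rate Poisson process, the $\xi_j$ are i.i.d.\ with law $\A_f(F)^{-1}\max_Fw_h\,d\mu$, and the three sequences are independent. Put $Z=(\mathfrak C_\alpha/\Gamma_1)^{1/\alpha}$ and $J_g=\mathfrak C_\alpha^{1/\alpha}\max_j|x_j(g)|$. Then $\max_{g\in F}J_g=\A_f(F)^{1/\alpha}Z$.

For fixed $g$, the non-zero $|x_j(g)|$ form a Poisson process whose mean measure gives mass $x^{-\alpha}$ to $(x,\infty)$. Their decreasing rearrangement therefore has the law of $(\Gamma_j^{-1/\alpha})_j$. A random sign series with square summable coefficients is almost surely unchanged by a fixed rearrangement. Conditioning on the $x_j(g)$, we see that $Y_g$ minus its largest term has the law of $\mathfrak C_\alpha^{1/\alpha}R$, where $R=\sum_{j\ge2}\varepsilon_j\Gamma_j^{-1/\alpha}$.

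Fix an integer $m>4/\alpha$. For $2\le j<m$ we have $\PP(\Gamma_j^{-1/\alpha}>x)\le\PP(\Gamma_2<x^{-\alpha})\le x^{-2\alpha}$. The sum over $j\ge m$ has fourth moment at most $3\big(\sum_{j\ge m}\|\Gamma_j^{-2/\alpha}\|_2\big)^2$. This is finite because $\|\Gamma_j^{-2/\alpha}\|_2=O(j^{-2/\alpha})$. As $2\alpha<4$, it follows that $\PP(|R|>x)=O(x^{-2\alpha})$. A union bound over $g\in F$ finishes the proof.
\end{proof}

\section{Gauges and packing in rank one}\label{sec:gauge}

\subsection{Gauges}
In this subsection and the next, $\La$ can be any measurable $G$-space.

\begin{defn}\label{def:gauge}
A {\bf gauge} is a jointly measurable pseudo-metric $\rho$ on $\La$ such that, for all $g$ outside a finite set $Q\subset G$, we can write $\La=D\cup gD'$ with $D$ and $D'$ of $\rho$-diameter at most $1$. We take the \emph{exceptional set} $Q$ to be symmetric and to contain $e$. For a probability measure $\nu$ on $\La$, put
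\[
\eta(\rho)=\sup_{z\in\La}\nu\{\xi:\rho(z,\xi)\le3\}.
\]
\end{defn}

Fix $\nu$, a gauge $\rho$ with $\eta=\eta(\rho)<1/2$, and a point $z_0\in\La$. Let $\rho_g(z,z')=\rho(g^{-1}z,g^{-1}z')$, write $\diam_g$ for $\rho_g$-diameter, and set
\[
O_g^t=\{z:\rho_g(z,z_0)>t\},\qquad O_g=O_g^1.
\]
Then $g\nu(O_g^3)\ge1-\eta$, while measurable sets with $\diam_g\le1$ have $g\nu$-measure at most $\eta$. In particular $\diam_gO_g>1$. Hence
\[
h\prec g\iff O_h\subset O_g\ \text{ and }\ \diam_gO_h\le1
\]
defines a strict partial order on $G$.

Let $F$ be finite. Call $(h,g)\in F\times F$ \emph{linked} if $h\prec g$ and $O_h\cap O_g^3\ne\emptyset$. This implies $O_h\subset O_g^2$. The \emph{level} of a linked pair is the greatest length $\ell$ of a chain $h=h_0\prec\dots\prec h_\ell=g$ in $F$.

\begin{lemma}\label{order}\leavevmode
\begin{enumerate}
\item If $g^{-1}h\notin Q$ and $O_g^2\cap O_h^2\neq\emptyset$, then $h\prec g$ or $g\prec h$.
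\item If $(h,g)$ and $(h,g')$ are linked and have the same level, then $g^{-1}g'\in Q$. So there are at most $|Q||F|$ linked pairs of any given level.
\item If $(h,g)$ is linked of level at least $m\geq 1$, there is a linked pair $(h',g)$ of level $m$ with $O_h\subset O_{h'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\La=gD\cup hD'$ using Definition \ref{def:gauge}. By symmetry assume $z_0\in hD'$. Then $O_h$ misses $hD'$, so $O_h\subset gD$ and $\diam_gO_h\le1$. Since $O_h$ meets $O_g^2$, it lies in $O_g$.

(2) The elements $g,g'$ are incomparable, since otherwise the levels would differ. Both $O_g^2$ and $O_{g'}^2$ contain $O_h\neq\emptyset$, so (1) gives $g^{-1}g'\in Q$.

(3) Take $h'=h_{\ell-m}$ in a longest chain.
\end{proof}

\begin{prop}\label{pack}
If $\eta<1/2$, then $\|\bigvee_Fg\nu\|\ge(1-2\eta)|F|/|Q|$ for all finite $F$.
\end{prop}

\begin{proof}
Passing to a subset with at least $|F|/|Q|$ elements, assume $g^{-1}h\notin Q$ for distinct $g,h\in F$. By Lemma \ref{order}(2) there are now at most $|F|$ linked pairs of level $1$. Let $E_g$ be obtained from $O_g^3$ by deleting $O_h$ for each linked pair $(h,g)$ of level $1$. Then $\sum_{g\in F}g\nu(E_g)\ge(1-2\eta)|F|$.

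It remains to see that the $E_g$ are disjoint. If $z\in E_g\cap E_h$ with $g\ne h$, then by Lemma \ref{order}(1) we may assume $h\prec g$. Then $(h,g)$ is linked, and $O_h\ni z$ misses $E_g$ by Lemma \ref{order}(3), a contradiction.
\end{proof}

\subsection{Locality}
Now let $\nu=|f|^\alpha\mu$ and assume:
\begin{equation}\label{fine}
\text{there are gauges $\rho_1\le\rho_2\le\cdots$ with $\rho_k\to\infty$ $\ \mu\otimes\mu$-almost everywhere.}
\end{equation}
Then $\eta(\rho_k)^2\le\nu\otimes\nu\{\rho_k\le6\}\to0$, so Proposition \ref{pack} applies to every kernel. More precisely, distant indices hardly interact.

\begin{lemma}\label{far}
Assume \eqref{fine} and let $0<\ep<1/2$. There is a finite symmetric set $L\ni e$ such that every finite $F$ admits measurable sets $E_g$, $g\in F$, with
\[
\sum_{g\in F}g\nu(\La\setminus E_g)\le4\ep|F|,\qquad E_g\cap E_h=\emptyset\ \text{ whenever }g^{-1}h\notin L.
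\]
\end{lemma}

\begin{proof}
Take $\rho=\rho_k$ with $\eta\le\ep$, and use the notation above. We claim that
\begin{equation}\label{eq:decay}
g\nu(O_h)\to0\quad\text{as $g^{-1}h\to\infty$, uniformly over pairs $h\prec g$.}
\end{equation}
Let $\rho'=\rho_{k'}$ with $k'\ge k$. If $g^{-1}h$ is not exceptional for $\rho'$, write $\La=gD\cup hD'$ with $D,D'$ of $\rho'$-diameter, hence $\rho$-diameter, at most $1$. If $z_0\in gD$, then $O_h\subset O_g\subset hD'$, contradicting $\diam_hO_h>1$. So $z_0\in hD'$ and $O_h\subset gD$. This gives $g\nu(O_h)\le\eta(\rho')$ and proves \eqref{eq:decay}.

Now choose, in this order and independently of $F$:
\begin{itemize}
\item a finite set $Q'$ such that $g\nu(O_h)\le\ep/|Q|$ if $h\prec g$ and $g^{-1}h\notin Q'$;
\item a positive integer $m_0\ge|Q'|/\ep$;
\item a finite symmetric $L\supset Q$ such that $g\nu(O_h)\le\ep/(m_0|Q|)$ if $h\prec g$ and $g^{-1}h\notin L$.
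\end{itemize}
At most $|Q'||F|$ pairs in $F\times F$ have $g^{-1}h\in Q'$. So for some $1\le m\le m_0$, at most $\ep|F|$ of them are linked of level $m$. Obtain $E_g$ from $O_g^3$ by deleting $O_h$ whenever $(h,g)$ is linked and
\begin{itemize}
\item has level $m$, with $g^{-1}h\in Q'$; or
\item has level $m$, with $g^{-1}h\notin Q'$; or
\item has level less than $m$, with $g^{-1}h\notin L$.
\end{itemize}
By the choice of $m$ and Lemma \ref{order}(2), each of the three types contributes at most $\ep|F|$ to $\sum g\nu(\La\setminus E_g)$. The complements of the $O_g^3$ contribute at most $\ep|F|$ too.

If $z\in E_g\cap E_h$ and $g^{-1}h\notin L$, we may as before assume that $(h,g)$ is linked. If its level is less than $m$, then $O_h$ was deleted from $E_g$. Otherwise a set containing $O_h$ was deleted, by Lemma \ref{order}(3). Both contradict $z\in O_h\cap E_g$.
\end{proof}

\begin{theorem}\label{local}
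Assume \eqref{fine}. Let $g_n$ be uniformly distributed on a finite set $F_n$, and suppose that $g_n^{-1}F_n$ converges in law in $\{0,1\}^G$ to a random set $\Sigma$. Then $\A_f(F_n)/|F_n|\to\E\,\theta(\Sigma)>0$.
\end{theorem}

\begin{proof}
Let $\ep,L,E_g$ be as in Lemma \ref{far}; any larger finite symmetric $L$ works too. We claim that for all $F$,
\begin{equation}\label{eq:local}
\A_f(F)\le\sum_{g\in F}\theta(g^{-1}F\cap L)\le\A_f(F)+4\ep|F|.
\end{equation}
The first inequality follows from \eqref{eq:share}. For the second, write $\theta(g^{-1}F\cap L)=\int\tau_gw_g\,d\mu$, where
\[
\tau_g=\frac{\mathbf 1\{w_h\le w_g\text{ for all }h\in F\cap gL\}}{\#\{h\in F\cap gL:w_h=w_g\}}\le1 .
\]
Given $z$, let $I=\{g\in F:z\in E_g,\ \tau_g(z)>0\}$. Any $g,h\in I$ satisfy $h\in gL$ and $g\in hL$, so $w_g(z)=w_h(z)$ and $\tau_g(z)\le1/|I|$. Hence $\sum_g\mathbf 1_{E_g}\tau_gw_g\le\max_Fw_g$, and integration gives \eqref{eq:local}.

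The function $\Sigma\mapsto\theta(\Sigma\cap L)$ is continuous. By \eqref{eq:local}, all limit points of $\A_f(F_n)/|F_n|$ are within $4\ep$ of $\E\,\theta(\Sigma\cap L)$. Let $L\uparrow G$ and then $\ep\to0$. The limit is positive by Proposition \ref{pack}.
\end{proof}

\subsection{Existence of gauges}

\begin{prop}\label{exist}
In Cases (1) and (2) of Setup \ref{setup} there are continuous gauges $\rho_1\le\rho_2\le\cdots$ such that, for some $k$, the support of $\mu$ contains three points at mutual $\rho_k$-distance more than $8$. If $\mu$ is diffuse, \eqref{fine} holds.
\end{prop}

\begin{proof}
{\bf Case (1).} By definition, every sequence of distinct elements has a subsequence $g_n$ converging to a constant $\xi$ locally uniformly off some point $\xi'$. (For boundaries of hyperbolic spaces see \cite{Bow}.) Thus $\La=D\cup g_nD'$ for any neighborhoods $D,D'$ of $\xi,\xi'$ and all large $n$. It follows that $\rho_k=k\,d_\La$ is a gauge for any compatible metric $d_\La$. The support of $\mu$ is invariant, hence infinite. If $\mu$ has no atoms, the diagonal is null. This proves both assertions.

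\smallskip\noindent
{\bf Case (2).} Let $a$ be a contracting element and $\gamma$ a bi-infinite geodesic at finite Hausdorff distance from $\langle a\rangle o$. We use two standard facts \cite[Section 2]{Cou}.
\begin{itemize}
\item[(P1)] There is $\kappa>0$ with the following property. If $p,p'$ are nearest points of $\gamma$ to $x,x'$, and either $d(p,p')>\kappa$ or $x'\in\gamma$, then
\[
d(x,x')\ge d(x,p)+d(p,p')+d(p',x')-8\kappa.
\]
\item[(P2)] For some $u\in G$, the nearest point projection of $u\gamma$ to $\gamma$ is bounded.
\end{itemize}
Define continuous pseudo-metrics on $\overline X$ by
\[
\rho_k(z,z')=\frac1{36\kappa}\sup|\beta_z(y,y')-\beta_{z'}(y,y')|,
\]
where $y,y'\in B(o,k)$ range over pairs lying on a common translate of $\gamma$, and $\sup\emptyset=0$. Their limit $\rho_\infty$, which may take the value $\infty$, is $G$-invariant. For $x,x'\in X$ we claim that
\begin{equation}\label{eq:gromov}
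\rho_k(x,x')>\tfrac12\ \Longrightarrow\ (x|x')_o\le2k+4\kappa .
\end{equation}
Choose $y,y'$ witnessing the hypothesis, and let $p,p'$ be projections of $x,x'$ to the corresponding translate of $\gamma$. By (P1), $|\beta_x(y,y')-\beta_p(y,y')|\le8\kappa$, and similarly for $x'$. So $|\beta_p(y,y')-\beta_{p'}(y,y')|>2\kappa$. Along the geodesic, $p\mapsto\beta_p(y,y')$ is $2$-Lipschitz and locally constant off $[y,y']$. Hence $d(p,p')>\kappa$ and $[p,p']$ contains a point $y''$ of $[y,y']$. Now (P1) gives $(x|x')_{y''}\le4\kappa$. Since $d(o,y'')\le2k$, \eqref{eq:gromov} follows.

\emph{Each $\rho_k$ is a gauge.} For $x\in X$ we have $(x|go)_o+(g^{-1}x|g^{-1}o)_o=|g|$. If $|g|>4k+8\kappa$, then \eqref{eq:gromov} shows that $\rho_k(x,go)\le\frac12$ or $\rho_k(g^{-1}x,g^{-1}o)\le\frac12$. By continuity this holds for all $x\in\overline X$, as required.

\emph{Distant points in the support.} We first find $z\in\supp\mu$ such that
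\begin{equation}\label{eq:bz}
b_z(y)=d(o,y)+O(1)\qquad(y\in\gamma).
\end{equation}
Take any $z\in\supp\mu$ and points $x_m\to z$ of $X$. If the projections of the $x_m$ to $\gamma$ have a bounded subsequence, (P1) gives \eqref{eq:bz}. Otherwise (P1) and (P2) give $d(x_m,y)=d(x_m,o)+d(o,y)+O(1)$, uniformly for $y\in u\gamma$ and large $m$. Then $u^{-1}z$ satisfies \eqref{eq:bz}.

Let $z$ satisfy \eqref{eq:bz} and choose $y_n\in\gamma$ within bounded distance of $a^no$. Then
\[
\beta_{a^mz}(y_n,y_m)=|a^{n-m}|+O(1),\qquad\beta_{a^nz}(y_n,y_m)=-|a^{n-m}|+O(1).
\]
So $\rho_\infty(a^mz,a^nz)\to\infty$ as $|n-m|\to\infty$. This provides the three points.

\emph{The diffuse case.} Write $z\sim z'$ if $z,z'\in\La$ and $b_z-b_{z'}$ is bounded. We claim that then $\rho_\infty(z,z')\le\frac12$. If not, \eqref{eq:gromov} gives $x_m\to z$ and $x_m'\to z'$ with $(x_m|x_m')_o\le C$. For $t>0$, let $p$ be a limit point of the points of $[o,x_m]$ at distance $t$ from $o$. Then $b_z(p)=-t$, while $b_{z'}(p)\ge t-2C$ by the triangle inequality. This contradicts $z\sim z'$.

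We now apply the main theorem of Coulon \cite{Cou}: for a conformal measure whose Poincar\'e series diverges at its dimension, the diagonal action is ergodic on $(\La\times\La,\mathfrak B^+\otimes\mathfrak B^+,\mu\otimes\mu)$, where $\mathfrak B^+$ consists of the $\sim$-saturated Borel sets. Given $R$, the preceding step and continuity yield $k$ and compact sets $V,V'\subset\La$ of positive measure with $\rho_k>R+1$ on $V\times V'$. Their saturations $V_+,V'_+$ are $\sigma$-compact, because each relation $\|b_z-b_{z'}\|_\infty\le j$ is closed. The set $\bigcup_gg(V_+\times V'_+)$ is conull by ergodicity, and $\rho_\infty>R$ on it. This proves \eqref{fine}.
\end{proof}

\section{Packing on the Furstenberg boundary}\label{sec:furst}

\begin{theorem}\label{packr}
Let $\GG,\La,r$ be as in Case (3), let $G<\GG$ be discrete, and let $\nu$ be a probability measure on $\La$ with Zariski dense support. There is $c>0$ such that $\|\bigvee_Fg\nu\|\ge c|F|/(\log2|F|)^{r-1}$ for all non-empty finite $F\subset G$.
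\end{theorem}

Each simple root defines a scale. We lose one logarithm for each of the first $r-1$ scales, and treat the last without loss.

\subsection{Coordinates}
Let $\GG=UAK$ be an Iwasawa decomposition, where $U$ has Lie algebra $\bigoplus_{\chi>0}\mathfrak g_\chi$. Let $\chi_1,\dots,\chi_r$ be the simple roots. Identify $U$ with its Zariski open orbit in $\La$, so that $S=UA$ acts by $ua\cdot z=uaza^{-1}$. Let $p_j(z)$ be the $\mathfrak g_{\chi_j}$-component of $\log z$. Since $\chi_j$ is simple, $p_j$ is a homomorphism, and for $s=ua$,
\begin{equation}\label{eq:affine}
p_j(s\cdot z)=p_j(u)+t_j(s)p_j(z),\qquad t_j(s):=e^{\chi_j(\log a)}.
\end{equation}
Fix a norm on each $\mathfrak g_{\chi_j}$.

Let $U_1$ correspond to the positive roots involving $\chi_r$, and $U_0$ to the other positive roots. Put $A_1=\exp\bigcap_{j<r}\ker\chi_j$, $A_0=\exp\ker\chi_r$ and $S_i=U_iA_i$. Then $A_1$ centralizes $U_0$, and $S=S_1\rtimes S_0$. Let $\pi:S\to S_0$ be the projection, and write $z=q(z)\pi(z)$ for $z\in U$, with $q(z)\in U_1$. We have
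\begin{equation}\label{eq:equiv}
\pi(s\cdot z)=\pi(s)\cdot\pi(z)\quad(s\in S),\qquad q(\sigma\cdot z)=\sigma\cdot q(z)\quad(\sigma\in S_1).
\end{equation}
The numbers $t_1(s),\dots,t_{r-1}(s)$ are coordinates for the $A_0$-part of $\pi(s)$.

The group $U_1$ is graded by the coefficient of $\chi_r$, and $A_1$ acts by the associated dilations. So $U_1$ has a proper left-invariant homogeneous metric $d_1$ inducing its topology \cite{HS}. Each $\sigma\in S_1$ acts on $(U_1,d_1)$ as a similarity of ratio $t_r(\sigma)$. Balls in this section are open unless stated otherwise.

\begin{lemma}\label{greedy}
Let $y_0,\dots,y_r\in U_1$ be at mutual distance at least $4\delta>0$. There is a compact set $\Omega\subset S_1$ with the following property. Suppose $\sigma_1,\dots,\sigma_N\in S_1$ satisfy $\sigma_l^{-1}\sigma_{l'}\notin\Omega$ for $l\ne l'$, and for each $l$ at least two of the balls $\sigma_lB(y_i,\delta)$ are marked. Then there are $N$ pairwise disjoint marked balls.
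\end{lemma}

\begin{proof}
Let $B^*$ be a closed ball containing all $B(y_i,2\delta)$, let $\Delta=\diam B^*$, and put
\[
\Omega=\{\sigma\in S_1:\sigma B^*\cap B^*\ne\emptyset,\ \delta/\Delta\le t_r(\sigma)\le\Delta/\delta\}.
\]
Process the $\sigma_l$ in order of decreasing $t_r$. We maintain a collection of marked balls in which the distance between any two is at least the smaller of their radii.

Suppose $\sigma$ is next. If a ball $\sigma'B(y_i,\delta)$ of the collection meets $\sigma B^*$, then $\sigma^{-1}\sigma'\notin\Omega$ forces its radius $\delta t_r(\sigma')$ to exceed $\Delta t_r(\sigma)=\diam\sigma B^*$. So at most one ball of the collection meets $\sigma B^*$. Remove it, if it exists, and add two marked balls of $\sigma$. These are at distance at least $\delta t_r(\sigma)$ from each other and from the complement of $\sigma B^*$. The condition is preserved, and the collection has grown.
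\end{proof}

\subsection{Proof of Theorem \ref{packr}}
We may replace $F$ by any subset containing a fixed positive proportion of it.

\smallskip\noindent{\bf Step 1: Test sets.}
Let $k_0\in K$. Since $k_0\supp\nu$ is Zariski dense, we can successively choose $z_0,\dots,z_r\in U\cap k_0\supp\nu$ so that, for each $j$, the points $p_j(z_i)$ are distinct. The points $y_i=q(z_i)$ are distinct too, as $p_r(y_i)=p_r(z_i)$. Choose $\delta>0$ so that each of these families is $4\delta$-separated, and let $\Omega$ be given by Lemma \ref{greedy}. Choose relatively compact open neighborhoods $V_i\subset U$ of $z_i$, and a compact neighborhood $W$ of $e$ in $S_0$, with
\[
p_j(V_i)\subset B(p_j(z_i),\delta),\qquad q(W\cdot V_i)\subset B(y_i,\delta).
\]
There are $\ep>0$ and a neighborhood $\mathcal N$ of $k_0$ in $K$ such that $k\nu(V_i)\ge\ep$ for all $i$ and all $k\in\mathcal N$.

Finitely many such neighborhoods cover $K$. So we may fix one and assume that every $g\in F$ has the form $s_gk_g$ with $s_g\in S$ and $k_g\in\mathcal N$. As $G$ is discrete, we may also assume that
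\begin{equation}\label{eq:sep}
g^{-1}h\notin KW^{-1}\Omega WK\qquad\text{for distinct }g,h\in F.
\end{equation}
Put $\lambda=\bigvee_Fg\nu$. Then $\lambda(s_gV_i)\ge\ep$ for all $g\in F$ and all $i$, and $\|\lambda\|\le|F|$.

\smallskip\noindent{\bf Step 2: Light indices.}
For $j<r$ let $T_{ij}=p_j^{-1}B(p_j(z_i),2\delta)$, and let $T_j$ be the disjoint union $\bigcup_iT_{ij}$. For each $g\in F$ and each $j<r$, discard one index $i$ maximizing $\lambda(s_gT_{ij})$. At least two of the $r+1$ indices remain; call them \emph{light} for $g$. If $i$ is light, then $\lambda(s_gT_j)\ge2\lambda(s_gT_{ij})$ for all $j<r$. For $z\in U$ let
\[
F(z)=\{g\in F:z\in s_gV_i\text{ for some $i$ that is light for $g$}\}.
\]
We claim that, for each $j<r$, the numbers $\log t_j(s_g)$ with $g\in F(z)$ are covered by $O(\log2|F|)$ unit intervals.

Let $g,h\in F(z)$, with light indices $i,i'$ as in the definition, and suppose $t_j(s_h)\diam p_j(T_j)\le\delta t_j(s_g)$. By \eqref{eq:affine}, the set $p_j(s_hT_j)$ has diameter at most $\delta t_j(s_g)$. It contains $p_j(z)\in p_j(s_gV_i)$, so it lies in $p_j(s_gT_{ij})$. As $s_gT_{ij}$ is a full preimage under $p_j$, we get $s_hT_j\subset s_gT_{ij}$. Therefore
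\[
\lambda(s_gT_{ij})\ge2\lambda(s_hT_{i'j}).
\]
All these masses lie in $[\ep,|F|]$. Hence a subset of our numbers whose gaps are at least $\log(\diam p_j(T_j)/\delta)$ has at most $1+\log_2(|F|/\ep)$ elements. The claim follows.

\smallskip\noindent{\bf Step 3: Cells.}
Choose $\mathcal C\subset S_0$, uniformly discrete for a left-invariant Riemannian metric, with $\mathcal CW=S_0$. Partition $F$ into sets $F_c$, $c\in\mathcal C$, so that $\pi(s_g)\in cW$ for $g\in F_c$. Let $D_c$ be the union of the sets $s_gV_i$ with $g\in F_c$ and $i$ light for $g$.

For $g\in F_c$ we have $c^{-1}s_g\in\sigma_gW$ for some $\sigma_g\in S_1$. By \eqref{eq:sep}, $\sigma_g^{-1}\sigma_h\notin\Omega$ for distinct $g,h\in F_c$. By \eqref{eq:equiv}, $q(c^{-1}s_gV_i)\subset\sigma_gB(y_i,\delta)$. Mark the balls with light indices. Lemma \ref{greedy} shows that $|F_c|$ of the sets forming $D_c$ are pairwise disjoint, so
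\begin{equation}\label{eq:cell}
\lambda(D_c)\ge\ep|F_c|.
\end{equation}

\smallskip\noindent{\bf Step 4: Overlap of cells.}
Fix $z\in U$. By Step 2, $F(z)$ splits into $O((\log2|F|)^{r-1})$ classes, on each of which every $\log t_j(s_g)$ with $j<r$ varies by at most $1$. If $g,h$ lie in one class, then $\pi(s_g)^{-1}\pi(s_h)$ has bounded $A_0$-part. By \eqref{eq:equiv} it sends $\pi(s_h^{-1}\cdot z)$ to $\pi(s_g^{-1}\cdot z)$, and both points lie in the bounded set $\pi(\bigcup_iV_i)$. So it belongs to a fixed compact subset of $S_0$, and each class meets a bounded number of the $F_c$. Thus $z$ lies in $O((\log2|F|)^{r-1})$ of the sets $D_c$. With \eqref{eq:cell}, this gives
\[
\ep|F|\le\sum_c\lambda(D_c)\le C(\log2|F|)^{r-1}\|\lambda\|,
\]
which proves Theorem \ref{packr}.\hfill$\Box$

\section{Mixing and equidistribution of orbits}\label{sec:mix}

In Case (2), say that \emph{orbits equidistribute} if $\mu$ is conformal of dimension $v>0$ and, for some $c_0>0$,
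\begin{equation}\label{equi}
e^{-vt}\sum_{g\in B_t}\delta_{go}\longrightarrow c_0\,\mu\quad\text{weakly on $\overline X$, as $t\to\infty$ in $\mathbb R$.}
\end{equation}
Then $|B_t|\sim c_0e^{vt}$, so $\mu$ is diffuse.

\subsection{CAT($-1$) spaces}\label{sec:cat}
Let $G$ be a non-elementary discrete group of isometries of a proper CAT($-1$) space. Its loxodromic elements are contracting, and $\La$ is the visual boundary. If the length spectrum is non-arithmetic and the Bowen-Margulis measure is finite, then \eqref{equi} holds for the Patterson-Sullivan measure by Roblin \cite[Th\'eor\`eme 4.1.1]{Rob}.

\subsection{Teichm\"uller space}\label{sec:teich}
Let $X$ be the Teichm\"uller space of a closed surface of genus at least $2$, with the Teichm\"uller metric, and let $G$ be the mapping class group. Pseudo-Anosov elements are contracting \cite{Min}. The formula $b_\xi=\frac12\log(\mathrm{Ext}_\xi(\cdot)/\mathrm{Ext}_\xi(o))$ embeds $\PMF$ equivariantly in the horofunction boundary \cite{GM,LS}. The normalized Thurston measure $\mu$ based at $o$ is then conformal of dimension $v=\dim_{\mathbb R}X$ \cite[Section 2.3]{ABEM}.

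\begin{lemma}\label{teich}
Orbits equidistribute for every $o\in X$.
\end{lemma}

\begin{proof}
For $\xi\in\PMF$, let $\gamma_\xi$ be the Teichm\"uller ray from $o$ with $b_\xi(\gamma_\xi(t))=-t$. For $x\ne o$, define $\xi(x)$ by $x\in\gamma_{\xi(x)}$. The sector count of \cite[Theorem 2.9 and Proposition 2.3]{ABEM}, valid for every $o$, gives \eqref{equi} with $\delta_{\xi(go)}$ in place of $\delta_{go}$. Almost every $\xi$ is uniquely ergodic \cite{Mas,Vee}, and for such $\xi$ one has $\gamma_\xi(t)\to\xi$ in $\overline X$ \cite{Miy,Wal}. So it suffices to show that $x_m\to\xi$ whenever $d(o,x_m)\to\infty$ and $\xi(x_m)$ converges to such a $\xi$.

Let $b$ be a limit point of the $b_{x_m}$. Horofunctions are $1$-Lipschitz, so $b_{\xi(x_m)}\le b_{x_m}$, and hence $b_\xi\le b$. The segments $[o,x_m]$ converge to $\gamma_\xi$, so $b(\gamma_\xi(t))=-t$ and $b\le b_{\gamma_\xi(t)}$. Letting $t\to\infty$ gives $b\le b_\xi$.
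\end{proof}

\subsection{Symmetric spaces}\label{sec:sym}
Let $G$ be a lattice in $\GG$, not necessarily irreducible. It is Zariski dense by the Borel density theorem. Keep the notation of Section \ref{sec:furst}, with $K$ the stabilizer of $o$ and $\mathfrak a^+$ the positive Weyl chamber. Let $\omega$ be the sum of the positive roots, with multiplicities. Write $\omega=v\langle H,\cdot\rangle$ with $H\in\mathfrak a^+$ a unit vector, and put $a_t=\exp(tH)$ and $\xi_\pm=\lim_{t\to\pm\infty}a_to$.

We identify $\La$ with $K\xi_+\subset\partial X$. The Patterson-Sullivan measure $\mu$ is the $K$-invariant probability measure \cite{Alb}. It is diffuse, and $P_g(\xi)=e^{v\beta_\xi(o,go)}$ for all $g\in\GG$. If $g\in K\exp(Y)K$ with $Y\in\mathfrak a^+$, then $\sup P_g=e^{\omega(Y)}$. In these coordinates Haar measure has density $O(e^{\omega(Y)})$, and the density is comparable to $e^{\omega(Y)}$ away from the walls.

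Let $\hm$ be the invariant probability measure on $\GG/G$, and normalize Haar measure $\mathrm{vol}$ accordingly. By the Howe-Moore theorem \cite{HM}, $\hm(gE\cap E')\to\hm(E)\hm(E')$ when the projections of $g$ to all simple factors tend to infinity. We need two standard consequences, proved as in \cite{EM}.

\begin{lemma}\label{lattice}\leavevmode
\begin{enumerate}
\item For $\Phi\in C_c(\GG/G)$, we have $\int_K\Phi(a_{-n}k^{-1}G)\,dk\to\int\Phi\,d\hm$.
\item There is $c>0$ such that, for large $t$ and $n$,
\[
|\{g\in G:\sup P_g\le e^t\}|\ge c\,t^{r-1}e^t,\qquad|B_n|\ge c\,n^{(r-1)/2}e^{vn}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s\in S$ is close to $e$, so is $a_{-n}sa_n$, uniformly in $n\ge0$. Replacing $k^{-1}$ by $sk^{-1}$ and averaging over such $s$ thus changes the integral by a uniformly small amount. The law of $sk^{-1}G$ is then absolutely continuous, so mixing applies.

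(2) Let $W$ be a compact neighborhood of $e$ in $\GG$. By mixing, there is $Y_0\in\mathfrak a^+$ such that $\hm(gWG\cap WG)$ is bounded away from $0$ on $K\exp(Y_0+\mathfrak a^+)K$. This quantity is at most $\sum_{h\in G}\mathrm{vol}(gW\cap Wh)$. Each summand has integral $\mathrm{vol}(W)^2$ over $g\in\GG$, and vanishes unless $h\in W^{-1}gW$. Integrating over $K\exp(D)K$, for Borel $D\subset Y_0+\mathfrak a^+$, gives
\[
|G\cap W^{-1}K\exp(D)KW|\ge c'\int_De^{\omega(Y)}\,dY .
\]
Multiplication by $W^{\pm1}$ changes $\log\sup P_g$ and $|g|$ by bounded amounts. Fix a large constant $R$. For the first inequality take $D=\{Y\in Y_0+\mathfrak a^+:|\omega(Y)-(t-R)|\le1\}$. For the second take $D=\{sH+Y:|s-(n-R)|\le1,\ Y\perp H,\ \|Y\|\le\sqrt n\}$. For large $n$ this lies in $Y_0+\mathfrak a^+$, and its elements have norm at most $n-R+2$.
\end{proof}

\section{Growth rates and limit laws}\label{sec:main}

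\subsection{The order of growth}

\begin{theorem}\label{main}
Let $(G,\La,\mu)$ and $r$ be as in Setup \ref{setup}. Suppose either that $f\equiv1$, or that $\mu$ is diffuse and $f$ is arbitrary.
\begin{enumerate}
\item There is $c>0$ such that, for every non-empty finite $F\subset G$,
\[
\frac{c\,|F|}{(\log2|F|)^{r-1}}\le\A_f(F)\le|F|.
\]
\item For all finite sets $F_n$ with $|F_n|\to\infty$, we have $M_{F_n}/\A_f(F_n)^{1/\alpha}\convd Z$.
\item If $G$ is a lattice in $\GG$ and $\mu$ is its Patterson-Sullivan measure, then
\[
\inf_{|F|=N}\A(F)\asymp\frac N{(\log2N)^{r-1}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Item 1:} Only the lower bound needs proof. Consider first Cases (1) and (2) with $f\equiv1$. Let $V_1,V_2,V_3$ be the open unit $\rho_k$-balls about the three points of Proposition \ref{exist}, and let $\nu=\frac13\sum_i\mu(\,\cdot\mid V_i)$. A ball of radius $3$ meets at most one $V_i$, so $\eta(\rho_k)\le1/3$. Since $\nu\le C\mu$, Proposition \ref{pack} gives $\A(F)\ge c|F|$. If $\mu$ is diffuse, then \eqref{fine} holds and Proposition \ref{pack} applies directly to $\nu=|f|^\alpha\mu$.

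In Case (3), the support of $\mu$ is $G$-invariant, hence Zariski dense. If $\mu$ is diffuse, the support of $|f|^\alpha\mu$ is Zariski dense as well. Apply Theorem \ref{packr}.

{\bf Item 2:} This follows from Item 1 and Proposition \ref{frechet}.

{\bf Item 3:} Item 1 gives the lower bound. For large $N$, define $t$ by $ct^{r-1}e^t=N$, with $c$ from Lemma \ref{lattice}(2). There is a set $F$ of $N$ elements satisfying $\sup P_g\le e^t$. Then $\A(F)\le e^t\asymp N/(\log N)^{r-1}$.
\end{proof}

\begin{cor}\label{ecg}
Let $G$ be a non-elementary group acting properly by isometries on a proper geodesic space $X$. Suppose that $X$ is Gromov-hyperbolic, or that $G$ has a contracting element. For every quasiconformal density of dimension $v$ on the corresponding boundary,
\[
C_n\asymp|B_n|\,e^{-vn}.
\]
Thus ECG is non-vanishing if and only if $\liminf|B_n|e^{-vn}>0$, and vanishing if and only if $|B_n|=o(e^{vn})$. Regardless of this, for $f\equiv1$, every subsequence of $M_{B_n}/|B_n|^{1/\alpha}$ has a further subsequence converging in law to a positive multiple of $Z$.
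\end{cor}

With Coornaert's estimate $|B_n|\asymp e^{vn}$ \cite{Coo}, this contains the convex cocompact case of \cite[Theorem 6.1]{AMR}. The same estimate, with $v$ the critical exponent, holds for all statistically convex-cocompact actions with a contracting element \cite[Theorem B]{Yan}. These therefore have non-vanishing ECG too. The other three cases of \cite[Theorem 6.1]{AMR} are sharpened below.

\subsection{The limit in rank one}

\begin{theorem}\label{limit1}
In Case (2) of Setup \ref{setup}, suppose that orbits equidistribute. This holds, for every base-point, when
\begin{enumerate}
\item $X$ is CAT($-1$), the length spectrum is non-arithmetic, the Bowen-Margulis measure is finite and $\mu$ is the Patterson-Sullivan measure; or
\item $G$ is the mapping class group acting on Teichm\"uller space and $\mu$ is the Thurston measure.
\end{enumerate}
Then for every kernel $f$, with $\theta$ as in \eqref{eq:theta},
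\[
\frac{\A_f(B_n)}{|B_n|}\longrightarrow\Theta_f:=\int_0^1\!\!\int_\La\theta\big(\{h:P_h(\zeta)\ge t\}\big)\,d\mu(\zeta)\,dt\in(0,1].
\]
Consequently $C_n\to c_0\Theta_1>0$ and $M_{B_n}/|B_n|^{1/\alpha}\convd\Theta_f^{1/\alpha}Z$.
\end{theorem}

\begin{proof}
The two examples were verified in Sections \ref{sec:cat} and \ref{sec:teich}. Let $g_n$ be uniform on the symmetric set $B_n$. For $\varphi\in C(\overline X)$ and $s\ge0$, \eqref{equi} gives
\[
\E\big[\varphi(g_n^{-1}o)\mathbf 1\{n-|g_n|\ge s\}\big]\to e^{-vs}\int\varphi\,d\mu.
\]
So $(g_n^{-1}o,\,n-|g_n|)$ converges in law to an independent pair $(\zeta,T)$, where $\zeta$ has law $\mu$ and $e^{-vT}$ is uniform on $[0,1]$. Now
\[
h\in g_n^{-1}B_n\iff b_{g_n^{-1}o}(ho)\le n-|g_n|,
\]
and $\PP(b_\zeta(ho)=T)=0$ for each $h$. Hence $g_n^{-1}B_n$ converges in law to
\[
\{h:b_\zeta(ho)\le T\}=\{h:P_h(\zeta)\ge e^{-vT}\}.
\]
Since $\mu$ is diffuse, Proposition \ref{exist} and Theorem \ref{local} give the limit of $\A_f(B_n)/|B_n|$. The rest follows from $|B_n|\sim c_0e^{vn}$ and Theorem \ref{main}(2).
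\end{proof}

Without finiteness of the Bowen-Margulis measure, the estimate $\A(B_n)\asymp|B_n|$ cannot in general be improved to an asymptotic formula.

\begin{eg}\label{eg}
Form a metric graph from two loops of lengths $1$ and $\sqrt2$ at a vertex $o$, and a ray issuing from $o$. For each $k\ge1$, attach an edge to the point of the ray at distance $k$ from $o$, with its free end at distance $\ell_k$ from $o$. Here the $\ell_k>2k$ are increasing integers. Put a finite cyclic group $H_k$ at this end, and trivial groups elsewhere. The group $G=\langle a,b\rangle*H_1*H_2*\cdots$ acts properly on the Bass-Serre tree. This is a proper CAT($-1$) space, and the length spectrum is non-arithmetic. Let $a$ be the loop of length $1$.

Let $G_k=\langle a,b,H_1,\dots,H_k\rangle$ and $\Pi_k=\sum_{g\in G_k}e^{-2|g|}$, so $\Pi_0<\infty$. We take $|H_k|=k\,|G_{k-1}\cap B_{2\ell_k+1}|$. If $\Pi_{k-1}<\infty$, this is $o(e^{4\ell_k})$ as $\ell_k\to\infty$. A reduced word $g_0h_1g_1\cdots h_mg_m$ in $G_{k-1}*H_k$ has displacement at least $\sum|g_i|+2m(\ell_k-2k)$, so
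\[
\Pi_k\le\sum_{m\ge0}\Pi_{k-1}^{m+1}\big(|H_k|e^{-4(\ell_k-2k)}\big)^m .
\]
We can thus choose the $\ell_k$ inductively with $\Pi_k\le\Pi_{k-1}+2^{-k}$. Then $G$ has finite critical exponent. Let $\mu$ be a Patterson-Sullivan measure.

With $H_k^*=H_k\setminus\{e\}$ and $F_0=\{e,a,a^{-1}\}$, we have
\[
B_{2\ell_k}\setminus G_{k-1}=H_k^*,\qquad B_{2\ell_k+1}\setminus G_{k-1}=aH_k^*\sqcup a^{-1}H_k^*\sqcup H_k^*F_0 .
\]
The parts of these balls in $G_{k-1}$ have size $o(|H_k|)$. Quasi-invariance gives $\A(F_0)<3$, so by subadditivity and left-invariance,
\[
\limsup_k\frac{\A(B_{2\ell_k+1})}{|B_{2\ell_k+1}|}\le\frac{2+\A(F_0)}5<1.
\]
On the other hand, let $\La_k$ be the set of ends separated from $o$ by the fixed point of $H_k$. These sets are disjoint, so $\mu(\La_k)\to0$. The sets $h(\La\setminus\La_k)$, $h\in H_k$, are disjoint too, so $\A(H_k)\ge(1-\mu(\La_k))|H_k|$. Hence $\A(B_{2\ell_k})/|B_{2\ell_k}|\to1$, and $\A(B_n)/|B_n|$ has no limit.
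\end{eg}

\subsection{The limit for higher rank lattices}

\begin{theorem}\label{limit2}
Let $G$ be a lattice in $\GG$, with $r\ge2$, and let $\mu$ be its Patterson-Sullivan measure. For every base-point and every kernel $f$,
\[
e^{-vn}\A_f(B_n)\to\|f\|_\infty^\alpha\in[1,\infty],\qquad\A_f(B_n)/|B_n|\to0.
\]
In particular $C_n\to1$. If $f$ is bounded, then $e^{-vn/\alpha}M_{B_n}\convd\|f\|_\infty Z$; otherwise $e^{-vn/\alpha}M_{B_n}\to\infty$ in probability. In both cases $M_{B_n}/|B_n|^{1/\alpha}\to0$ in probability.
\end{theorem}

\begin{proof}
By Theorem \ref{main}(2), it suffices to prove the two displayed limits. Let $\phi$ be a Borel representative of $|f|^\alpha$. Since $P_g\le e^{vn}$ for $g\in B_n$, we have for every $t>0$
\[
\A_f(B_n)\le te^{vn}+|B_n|\int(\phi-t)_+\,d\mu .
\]
With Lemma \ref{lattice}(2), this gives the second limit. It also gives $e^{-vn}\A_f(B_n)\le\|\phi\|_\infty$. We prove the matching lower bound.

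For $h\in\GG$ let $\psi(h)=\phi(h^{-1}\xi_+)\,e^{v\beta_{\xi_+}(o,ho)}$. The open sets $\HH_R=\{h:d(a_{-R}o,ho)<R\}$ increase to $\HH_\infty=\{h:\beta_{\xi_-}(o,ho)>0\}$. For a coset $x\in\GG/G$ and $R\le\infty$, put
\[
\Phi_R(x)=\sup\{\psi(h):h\in x\cap\HH_R\},\qquad\sup\emptyset=0.
\]
If $g\in G$, $k\in K$ and $h=a_{-n}k^{-1}g$, then $|g|=d(a_{-n}o,ho)$ and $w_g(k\xi_+)=e^{vn}\psi(h)$. So for $n\ge R$,
\begin{equation}\label{eq:In}
e^{-vn}\A_f(B_n)\ge I_n(\phi):=\int_K\Phi_R(a_{-n}k^{-1}G)\,dk.
\end{equation}

Fix $R<\infty$. We claim that $\liminf I_n(\phi)\ge I(\phi):=\int\Phi_R\,d\hm$. If $\phi$ is continuous, then $\Phi_R$ is lower semicontinuous and Lemma \ref{lattice}(1) applies. For general $\phi$, it is enough to show that $I_n$ and $I$ are Lipschitz for the $L^1(\mu)$ norm, uniformly in $n$. Bounding a difference of suprema by a sum gives
\[
|I_n(\phi)-I_n(\phi')|\le e^{-vn}\,|G\cap Ka_n\HH_R|\,\|\phi-\phi'\|_1 .
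\]
Elements of $Ka_n\HH_R$ have Cartan projection within $2R$ of $nH$. Discreteness and the bound on Haar measure therefore give $|G\cap Ka_n\HH_R|=O_R(e^{vn})$. Similarly, since $\HH_R$ is bounded and right $K$-invariant,
\[
|I(\phi)-I(\phi')|\le\int_{\HH_R}|\psi-\psi'|\,d\mathrm{vol}=O_R(\|\phi-\phi'\|_1).
\]
This proves the claim. Letting $R\to\infty$ and using \eqref{eq:In}, we obtain
\[
\liminf_n e^{-vn}\A_f(B_n)\ge\int\Phi_\infty\,d\hm.
\]

Finally let $0<t<\|\phi\|_\infty$ and $E=\{h\in\HH_\infty:\psi(h)>t\}$. Choose $\ep>0$ with $\mu\{\phi>te^{v\ep}\}>0$. The set $\{h\in\HH_\infty:\beta_{\xi_+}(o,ho)>-\ep\}$ is open and right $K$-invariant, and it contains $a_{-\ep/2}$. A positive proportion of each coset $hK$ in it belongs to $E$, so $\mathrm{vol}(E)>0$.

The group $\exp(\ker\omega)$ fixes $\xi_\pm$ and preserves both functions $b_{\xi_\pm}$. So it preserves $E$ under left multiplication. As $r\ge2$, the hyperplane $\ker\omega$ contains a vector with non-zero component in every simple factor. By the Howe-Moore theorem, $\exp(\ker\omega)$ is thus ergodic on $\GG/G$, and $EG$ is conull. Hence $\Phi_\infty>t$ almost everywhere, and $\int\Phi_\infty\,d\hm\ge\|\phi\|_\infty$.
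\end{proof}

\medskip
\noindent{\bf Concluding Remarks:}

\smallskip\noindent
(1) Proposition \ref{pack} is an axiomatic condition of the kind asked for in \cite{AMR}: one gauge with $\eta<1/2$ forces the i.i.d.\ rate over all finite sets. Gauges pull back under equivariant maps, so the condition passes to extensions of an action.

\smallskip\noindent
(2) Non-arithmeticity plays no role in Theorem \ref{main}, but it is needed for the convergence of $C_n$. For a free group acting on its Cayley tree with edges of length $2$, we have $C_n\asymp1$ and $C_{2n+1}=e^{-v}C_{2n}$.

\smallskip\noindent
(3) For an unbounded kernel, Theorem \ref{limit2} places $\A_f(B_n)$ strictly between the orders $e^{vn}$ and $|B_n|$; we have not determined it further. We also do not know whether a finitely generated group can behave as in Example \ref{eg}.

\end{document}
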